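# Safe and Maximally Permissive Probabilistic Shields from Runs of the Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shield should keep the probability of a bad event below a threshold, and it should not disturb an agent that already does so. Heck et al. proved that no shield that sees only the current run can do both. We show that both guarantees hold exactly once the shield may simulate the agent as a black box, and we determine how much simulation this takes. In every episodic MDP, an exactly safe shield needs at most $e/\varepsilon$ simulated episodes in expectation to intervene on each safe policy with probability at most $\varepsilon$. A variant never intervenes on a safe policy and needs $1/\gamma$ episodes on policies with relative safety margin $\gamma$. Both bounds are optimal up to a constant factor. They do not depend on the MDP, the threshold, or the agent's memory. For agents that cannot be simulated, we give an online shield that stores one number between episodes and intervenes on safe agents at the optimal rate. Finally, for unsafe agents, we determine the worst-case interference attainable by shields learned from data.

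## 1 Introduction

Agents that act under uncertainty are commonly modelled as policies in a Markov decision process (MDP). A learned policy rarely comes with a safety proof. A *shield* [2] compensates for this at runtime: it inspects each choice of the agent and may replace it. When bad states must be avoided with certainty, one shield is both *safe* and *maximally permissive*. It makes every policy safe and changes no policy that was safe already.

Most applications can only require that a bad state is reached with probability at most $\nu$. The widely used $\delta$-shields [3] do not enforce such a bound.

*The impossibility.* Heck, Macák, Andriushchenko, Češka and Junges [1] showed that for $0<\nu<1$, safety and maximal permissiveness are incompatible. Whether a risky action is acceptable depends on what the agent would do on other branches, and the shield does not see those. They therefore construct safe shields from observed behaviour, one history at a time, and note that this can take a great deal of data. This leaves open how much a shield must learn about the agent to have both guarantees.

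*Audit shields: both guarantees from few simulations.* A shield knows the MDP, and the agent is usually a program that can be evaluated on any input. The shield can then simulate the agent. Estimating the agent's risk this way is unsatisfactory: relative accuracy $\varepsilon$ takes about $1/(\nu\varepsilon^2)$ runs, and the estimate may still be wrong.

Our *audit shield* estimates nothing. It turns simulated runs into a branching process that dies out almost surely if and only if the agent is safe. If the agent is unsafe, the survival probability is exactly the rate of intervention that brings the risk bound down to $\nu$. For example, fewer than 270 simulated episodes on average give exact safety and at most a 1% chance of disturbing a safe agent. This holds for $\nu=10^{-9}$ as it does for $\nu=1/2$.

*Online shields.* Without simulation, a shield can learn from earlier episodes. We show that the online safety requirement of [1] forces exponentially many interventions, even on a fixed safe agent. The barrier disappears if the risk of an episode is also averaged over the earlier episodes. A shield that carries over unused risk is then safe in every episode and disturbs a safe agent in episode $t$ with probability at most $3/\sqrt t$.

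*Unsafe agents.* Suppose that a shield designed for one particular agent can make it safe by intervening with probability $\omega$. A shield that knows only a log of the agent can approach
$$\psi(\omega)=\omega\,(1+\ln(1/\omega)),$$
and this function cannot be improved.

**Table 1.** The new shields. The last row concerns arbitrary agents, the others safe agents.

| Shield | Information | Safety | Intervention probability | Cost | Lower bound |
|---|---|---|---|---|---|
| Audit | queries | (S+) | $\varepsilon$ | $e/\varepsilon$ rollouts | $\Omega(1/\varepsilon)$ queries |
| Certifying | queries | (S+) | $0$ | $1/\gamma$ rollouts | $\Omega(1/\gamma)$ queries |
| Lockstep (any MDP) | queries | (S+) | $\varepsilon$ | $O(\varepsilon^{-2}\log\frac1\varepsilon)$ queries per step | |
| Reserve | earlier episodes | (S-ep), (S-cum) | $3/\sqrt t$ | one stored number | $\Omega(\sqrt T)$ interventions in $T$ episodes |
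| Rank | log | (S-ep) | $\psi(\omega+6/\sqrt{N+1})$ | $N$ episodes | $\psi(\omega)$ |

*Contributions.* The main result is Theorem 1, which achieves exact safety together with maximal permissiveness at a cost that Theorem 2 shows to be optimal. Section 5 gives upper and lower bounds for shields constructed from episodes. Appendix A contains all proofs.

## 2 Preliminaries

*Markov decision processes.* Let $\mathcal M=(S,s_0,\mathrm{Act},\mathcal P)$ be a finite MDP. A *choice* in state $s$ is a distribution over the actions available in $s$. A *policy* $\pi$ maps each finite path to a choice in its last state. A set $B\subseteq S$ of bad states is given, and we take these states to be absorbing.

The MDP is *episodic* if every policy almost surely reaches an absorbing state. A run up to that point is an *episode*. Finite-horizon problems are episodic. In Sections 4 and 5, except for Section 4.3, all MDPs are episodic.

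*Specifications and values.* The *risk* of a policy is its probability of reaching $B$. The policy is *safe* if its risk is at most $\nu$. Let $V(s)$ be the least risk attainable from $s$, and let
$$Q(s,d)=\sum_{\alpha}d(\alpha)\sum_{s'}\mathcal P(s,\alpha,s')V(s').$$
By the Bellman equations [22], $Q(s,d)\ge V(s)$, and some action attains equality. Such actions are *safe actions*. We write $d|_{\rm safe}$ for $d$ conditioned on the safe actions, or for the uniform distribution on them if $d$ gives them no mass.

The *budget* is $b=\nu-V(s_0)$, and we assume $b>0$. For $b<0$ no policy is safe. For $b=0$, Lemma 1 below shows that always playing $d|_{\rm safe}$ gives both guarantees.

*Shields.* In each step, the agent proposes a choice and the shield returns the choice to be executed. The shield may use memory and private coins. It *intervenes* in a run if it changes at least one proposal. Probabilities range over the transitions, the sampling of actions, and the shield's coins. We assume exact arithmetic and sampling.

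> **(S+) Strong safety.** Every policy has risk at most $\nu$ under the shield.
>
> **(P$\varepsilon$) $\varepsilon$-permissiveness.** On every safe policy, the shield intervenes with probability at most $\varepsilon$.
>
> **(P+) Strong permissiveness.** (P$\varepsilon$) holds with $\varepsilon=0$.

(S+) and (P+) are the guarantees of [1], stated for randomised shields. For unsafe policies we use the following benchmark.

**Definition 1 (Repairable policy).** For $\omega\in[0,1]$, a policy $\pi$ is *$\omega$-repairable* if some shield, possibly designed for $\pi$ alone, gives $\pi$ risk at most $\nu$ and intervenes with probability at most $\omega$.

The safe policies are exactly the $0$-repairable ones.

**Example 1.** The MDP $\mathcal M_H$ has $2H+3$ states. It first tosses $H$ fair coins, with two states per toss and only one available action. Each of the $2^H$ resulting paths is a *leaf*. At a leaf, the agent chooses between *stop*, which leads to a good absorbing state, and *jump*, which leads to $B$. Let $\nu=1/2$.

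The counterexample of [1] is $\mathcal M_1$. Coins alone do not overcome it. If a safe shield lets *jump* pass at the two leaves with probabilities $w_1$ and $w_2$, then $w_1+w_2\le1$. So it intervenes with probability at least $1/4$ on one of the two safe policies that jump at a single leaf.

## 3 Threshold Shields

We first reduce shielding to choosing one random number.

**Definition 2 (Load).** The *load* of choice $d$ in state $s$ is $(Q(s,d)-V(s))/b\ge0$. The load of a run is the sum of the loads of its executed choices. For a policy $\pi$, we write $X$ for the load of an unshielded run, and $m=\mathbb E X$.

Up to the factor $1/b$, load is the incurred risk of [1] without the weights given by path probabilities.

**Lemma 1.** Let the choices be made by any mechanism that cannot foresee transitions. Then the probability of reaching $B$ equals $V(s_0)+b\cdot\mathbb E[\text{load}]$.

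Thus $m\le 1/b$, and $\pi$ is safe if and only if $m\le1$. We say that $\pi$ has *margin* $\gamma$ if $m\le1-\gamma$.

**Definition 3 (Threshold shield).** The shield with threshold $\theta\in[0,\infty]$ executes proposals as long as their total load, including the current proposal, is at most $\theta$. From the first violation on, it replaces each proposal $d$ by $d|_{\rm safe}$.

**Lemma 2.** Let $\theta$ be random and independent of the unshielded run. Then the threshold shield intervenes with probability $\Pr(X>\theta)$, and the shielded risk is at most $V(s_0)+b\,\mathbb E\min(X,\theta)$.

**Lemma 3.** If $\pi$ is $\omega$-repairable, then, possibly on an enlarged probability space, there is an event $G$ with
$$\Pr(G)\ge1-\omega\qquad\text{and}\qquad\mathbb E[X\mathbf 1_G]\le1.\tag{1}$$

We therefore need a threshold that satisfies $\mathbb E\min(X,\theta)\le1$ for every distribution of $X$, and that is rarely exceeded when (1) holds with small $\omega$.

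## 4 Shields That Query the Agent

A *querying shield* may evaluate the agent's policy on any finite path. Each evaluation is a *query*. As in [1], a policy is a function of the path, so it answers real and hypothetical paths alike. A *rollout* is a simulated unshielded episode, and it yields an independent copy of $X$. The shield's coins include those used for rollouts.

### 4.1 Audit Shields

**Definition 4 (Audit).** Fix an integer $L\ge2$. An *audit* starts with a counter $c=1$ and repeats three steps:

1. Perform a rollout, and let $x$ be its load.
2. Draw $\xi$ from the Poisson distribution with mean $x$.
3. Replace $c$ by $c-1+\xi$.

The audit *passes* when $c=0$ and *fails* when $c\ge L$.

**Definition 5 (Audit shield).** Let $p_1<p_2<\cdots$ be the points of a Poisson process of rate one on $[0,\infty)$. Whenever a proposal would take the total load past a point $p_j$, the shield runs a fresh audit for that point. It executes the proposals while all audits pass. From the first failed audit on, it runs no more audits and replaces each proposal $d$ by $d|_{\rm safe}$.

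For (P+), we let an audit fail only with proof that the agent is unsafe. Let $m_k$ be the expected load of the first $k$ steps. An exhaustive search that queries all paths in order of length computes $m_1,m_2,\ldots$ in turn.

**Definition 6 (Certifying shield).** The *certifying shield* modifies each audit as follows. Once the counter reaches $L$, the audit continues, and after each further rollout it makes one query of a fresh exhaustive search. It passes when $c=0$. It fails when the search finds some $m_k>1$.

**Theorem 1.** For every episodic MDP, threshold $\nu$ and $L\ge2$, all audits terminate almost surely, and:

1. Both shields satisfy (S+).
2. Both intervene on every $\omega$-repairable policy with probability at most $1/L+\sqrt{3\omega}$. In particular, they satisfy (P$\varepsilon$) with $\varepsilon=1/L$.
3. The certifying shield satisfies (P+).
4. On every policy, the audit shield performs at most $e(L-1)$ rollouts in expectation. On a policy with margin $\gamma>0$, both shields perform at most $1/\gamma$ rollouts in expectation.

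*Proof (sketch).* Let $y$ be the probability that an audit fails. The shield acts as a threshold shield whose threshold is exponential with rate $y$. Hence it intervenes with probability $\varphi(y)=1-\mathbb Ee^{-yX}$, and $\mathbb E\min(X,\theta)=\varphi(y)/y$. Safety follows if $\varphi(y)\le y$.

The counter explores a Galton–Watson process whose survival probability $y^*$ is the largest solution of $\varphi(y^*)=y^*$. An audit fails whenever this process survives. So $y\ge y^*$, which gives $\varphi(y)\le y$. For a safe policy the mean offspring number is $m\le1$, so $y^*=0$. ∎

### 4.2 Lower Bounds

With unlimited queries, both guarantees are easy to obtain: follow the agent in step $k$ as long as $m_k\le1$. In $\mathcal M_H$ this takes about $2^H$ queries on every policy. The substance of Theorem 1 is its cost, which is optimal.

**Theorem 2.** Consider querying shields for $\mathcal M_H$ that satisfy (S+).

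1. Let $\varepsilon,\gamma\ge0$ with $0<\varepsilon+\gamma\le1/20$, and let $H$ be large enough. Every such shield that satisfies (P$\varepsilon$) makes at least $\frac1{240(\varepsilon+\gamma)}-2$ queries in expectation on some policy with margin $\gamma$.
2. Every such shield that satisfies (P+) makes at least $2^{H-2}$ queries in expectation on some unsafe policy.

A rollout in $\mathcal M_H$ needs only one query. So the optimal cost is $\Theta(1/(\varepsilon+\gamma))$. Part 2 shows that the exhaustive search of the certifying shield cannot be avoided on unsafe policies.

### 4.3 Runs That Need Not End

In a general MDP, a rollout may never finish. The shield can instead simulate copies of the agent alongside the real run.

**Definition 7 (Lockstep shield).** Let $0<\varepsilon<1$ and $n=\lceil16\varepsilon^{-2}\ln(2/\varepsilon)\rceil$. Advance the real run and $n-1$ simulated runs synchronously. Each run has an independent exponential threshold of rate $\varepsilon/2$. In every step:

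1. Retire each run whose proposal would take its load past its threshold.
2. If the remaining proposals would take the combined load of all $n$ runs past $n$, retire all runs.

Retired runs use only safe actions.

**Theorem 3.** In every MDP, the lockstep shield satisfies (S+) and (P$\varepsilon$) with at most $n-1$ queries per step.

## 5 Shields Constructed from Episodes

We now forbid queries, so the shield learns about the agent only from earlier episodes. A *fixed agent* uses the same policy in all episodes. A *learning agent* selects a policy $\pi_t$ before episode $t$, depending on the earlier episodes and its own coins.

The online construction of [1] uses, in every episode and after every past, a shield that satisfies (S+). Any procedure with this property needs exponentially many episodes.

**Theorem 4.** Let $H\ge3$ and $T=2^{H-3}$. For every such procedure on $\mathcal M_H$, there is a fixed safe agent on which it intervenes in at least $T/8$ of the first $T$ episodes, in expectation.

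We therefore use two weaker guarantees, in which probabilities also range over the earlier episodes.

> **(S-ep) Safety in each episode.** For every fixed agent, each shielded episode reaches $B$ with probability at most $\nu$.
>
> **(S-cum) Cumulative safety.** For every learning agent and every $T$, the expected number of the first $T$ episodes that reach $B$ is at most $\nu T$.

### 5.1 Online Shielding

**Definition 8 (Reserve shield).** Start with $W_1=1$. In episode $t$, let $M_t$ be the minimum of two fresh uniform numbers in $[0,1]$, and use the threshold $\theta_t=M_tW_t$. Let the *charge* $C_t$ be $\theta_t$ if the shield intervened, and the load of the episode otherwise. Set
$$W_{t+1}=W_t-C_t+1.$$

**Theorem 5.** The reserve shield satisfies (S-ep) and (S-cum). If a learning agent uses only $\omega$-repairable policies, then the shield intervenes in episode $t$ with probability at most
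$$5\sqrt\omega+\sqrt{8/(t+1)}.$$

A learning agent that uses only safe policies thus sees interventions in at most $6\sqrt T$ of the first $T$ episodes, in expectation. This order is optimal already in the five-state MDP.

**Theorem 6.** Consider any online shield for $\mathcal M_1$ that satisfies (S-cum), and any $T$. Some learning agent that uses only safe policies sees interventions in at least $\sqrt T/25$ of the first $T$ episodes, in expectation.

### 5.2 Offline Shielding

Suppose that we have the loads $X_1,\ldots,X_N$ of $N\ge0$ independent unshielded episodes of a fixed agent. Extend $\psi$ by $\psi(0)=0$ and $\psi(\omega)=1$ for $\omega>1$. It is then concave and nondecreasing.

**Definition 9 (Rank shield).** Let $n=N+1$. Let $k$ be the least number in $\{1,\ldots,n\}$ such that the $n-k$ smallest logged loads sum to at most $n$. Put $c(x)=1+|\{i\le N: X_i>x\}|$. Draw $U$ uniformly from $(0,1)$ and use the threshold
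$$\theta=\min\{x\ge0: U\,c(x)\le k\}.$$

**Theorem 7.** The rank shield satisfies (S-ep). On every $\omega$-repairable policy, it intervenes with probability at most $\psi\big(\omega+6/\sqrt{N+1}\big)$.

A querying shield can generate the log by rollouts, and it then satisfies (S+) with the same bound. Without queries, $\psi$ is optimal.

**Theorem 8.** Let $\omega,\eta\in(0,1)$ and $N\ge1$. There are an episodic MDP with $2\log_2N+O_{\omega,\eta}(1)$ states and a threshold $\nu$ with the following property. Every shield that has seen at most $N$ earlier episodes, shielded or not, and satisfies (S-ep) intervenes on some $\omega$-repairable policy with probability at least $\psi(\omega)-\eta$.

This limit can also be approached without any unshielded episodes.

**Corollary 1.** For every $\eta\in(0,1)$, some online shield satisfies (S-ep) and intervenes on every fixed $\omega$-repairable agent in episode $t$ with probability at most $\eta+\psi\big(\omega+\eta+6/(\eta\sqrt t)\big)$.

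**Remark 1.** The reserve and rank shields use only loads, and Lemma 1 allows choices to depend on information outside the MDP. Their guarantees therefore persist when $\mathcal M$ is an exact safety-relevant quotient of a larger system that restarts independently in each episode. Exactness means that, given the whole past, the next abstract state has distribution $\mathcal P(s,\alpha,\cdot)$.

## 6 Related Work

*Probabilistic shields.* The strong guarantees, the impossibility result and the idea of tracking excess over $V$ come from [1]. Permissive controllers [7] fix sets of allowed choices in advance, so the impossibility applies to them.

Hamel-De le Court et al. [4,5] obtain sound and reward-optimal shields by enlarging the action space: the agent itself allocates risk budgets to successor states. That approach needs an agent built for the enlarged model, whereas ours treats an existing agent as a black box. Work on learned models [5,6] addresses uncertainty about the MDP, which we do not consider.

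*Calibration from data.* Conformal risk control [8] uses exchangeability to bound the expectation of a bounded monotone loss. The safety proofs of Theorems 3 and 7 use the same kind of symmetry.

Closest to Section 5.2 is the work of Joshi et al. [9], who maximise agreement with a given policy under a chance constraint. They treat a single decision whose context is visible before the intervention. In a sequential run, the total load is revealed only while it is being incurred, and this causes the gap between $\omega$ and $\psi(\omega)$.

Conformal methods have also been used to calibrate policies [10] and to control long-run risk online [11,23]. Saving unused budget is a standard device in conservative exploration [12]. Our proof of (S-ep) for the reserve shield uses a monotonicity argument from queueing theory [13].

*Sequential tests and stopping.* Statistical model checking [16] decides probability bounds up to an error probability and an indifference region. An audit is closer to a test of power one [17] or a Bernoulli factory [18], since it produces a coin whose bias satisfies an exact inequality. Random thresholds are familiar from the ski-rental problem [14]. The function $\psi$ also appears in the prophet inequality of Hill and Kertz [15].

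## 7 Conclusions and Future Work

The conflict between probabilistic safety and maximal permissiveness comes from seeing only one run. Black-box simulation removes it, at an optimal cost that does not depend on the size of the MDP or the rarity of the bad event. Earlier episodes remove it in the limit, provided that risk is averaged over them.

*Future work.* We assume a known MDP and measure interference by the probability of any intervention in an episode. Counting individual overridden actions is a different problem. We have not determined the best dependence on $\omega$ for querying shields or for learning agents. We have also not evaluated the shields experimentally.

## A Proofs

We always couple a shielded run with an unshielded run of the same policy so that they agree until the first intervention.

### A.1 Threshold Shields

**Proof of Lemma 1.** Let $B_0=B$. Obtain $B_{i+1}$ by adding to $B_i$ every state in which each action has a successor in $B_i$. The sequence stabilises at $B^*=B_{|S|}$.

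Every state outside $B^*$ has an action that stays outside $B^*$, so $V=0$ there. From a state in $B^*$, whatever the choices, $B$ is reached within $|S|$ steps with probability at least $p^{|S|}$, where $p$ is the least positive transition probability. By Lévy's zero-one law, almost every run that visits $B^*$ infinitely often reaches $B$. Hence $V(s_k)$ converges almost surely to the indicator of reaching $B$.

If $d_i$ is the choice executed in $s_i$, then
$$\mathbb EV(s_k)=V(s_0)+\sum_{i<k}\mathbb E\,[Q(s_i,d_i)-V(s_i)].$$
Let $k\to\infty$, using dominated convergence on the left and monotone convergence on the right. ∎

**Proof of Lemma 2.** The threshold is violated exactly when $X>\theta$. The first violating proposal has positive load, so the shield changes it. All choices executed from then on have load zero. The shielded load is therefore at most $\min(X,\theta)$, and Lemma 1 applies. ∎

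**Proof of Lemma 3.** Let $G$ be the event that the repairing shield does not intervene. On $G$, the shielded load equals $X$. The shielded load is nonnegative, and by Lemma 1 its mean is at most one. ∎

### A.2 Shields That Query the Agent

**Proof of Theorem 1.** Fix $\pi$. The variable $\xi$ has mean $m$ and generating function $f(s)=\mathbb Ee^{-(1-s)X}$. In particular, $\Pr(\xi=0)=f(0)>0$.

Call the counter *uncapped* if it is stopped only at zero. It then explores, one individual per rollout, a Galton–Watson process with offspring $\xi$. Let $q$ be the probability that it reaches zero. We use the following standard facts [19]:

- $q$ is the least fixed point of $f$ in $[0,1]$, and $f'(q)\le1$.
- $q=1$ if and only if $m\le1$.
- If $m<1$, the expected total number of individuals is $1/(1-m)$.

Put $\varphi(y)=1-f(1-y)=1-\mathbb Ee^{-yX}$ and $y^*=1-q$. Then $y^*$ is the largest fixed point of $\varphi$ in $[0,1]$. Since $\varphi(1)<1$, continuity gives
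$$\varphi(y)\le y\qquad\text{for all }y\in[y^*,1].\tag{2}$$

*Termination.* Since $\Pr(\xi=0)>0$, the counter almost surely leaves $\{1,\ldots,L-1\}$, so an ordinary audit ends. For a certifying audit, note that $m_k\uparrow m$. If $m>1$, the search succeeds after finitely many queries. If $m\le1$, the search never succeeds and the counter almost surely reaches zero. In the latter case every audit passes, which proves part 3.

*The failure probability.* Let $y$ be the probability that an audit fails, for either kind of audit. We claim that
$$y^*\le y\le y^*+1/L.\tag{3}$$
An audit passes only if the uncapped counter reaches zero, which gives the lower bound. A certifying audit fails only if the ordinary one does, so it suffices to prove the upper bound for ordinary audits.

If $m\le1$, the counter is a nonnegative supermartingale that starts at one, so $y\le1/L$. If $m>1$, then $0<q<1$, and $q^c$ is a bounded martingale because $f(q)=q$. Optional stopping gives $q\le(1-y)+yq^L$. Therefore
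$$y\le\frac{1-q}{1-q^L}=y^*+\frac{q^L}{1+q+\dots+q^{L-1}}\le y^*+\frac1L.$$

*Safety.* Draw the Poisson points and the coins of all audits in advance. The points whose audits fail form a Poisson process of rate $y$ that is independent of the unshielded run. Let $\theta$ be its first point, with $\theta=\infty$ if $y=0$. The shield behaves as the threshold shield for $\theta$. If $y>0$, then (2) and (3) give
$$\mathbb E\min(X,\theta)=\mathbb E\int_0^Xe^{-yx}\,dx=\frac{\varphi(y)}y\le1.\tag{4}$$
If $y=0$, then $y^*=0$, and the integral has expectation $m\le1$. Lemma 2 proves part 1.

*Interventions.* The intervention probability is $\Pr(X>\theta)=\varphi(y)\le y\le y^*+1/L$. By (1) and Jensen's inequality,
$$y^*=\varphi(y^*)\le\omega+\mathbb E\big[1-e^{-y^*X\mathbf 1_G}\big]\le\omega+1-e^{-y^*}.$$
On $[0,1]$ we have $u-1+e^{-u}\ge u^2/2-u^3/6\ge u^2/3$. Hence $y^*\le\sqrt{3\omega}$, which proves part 2.

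*Number of audits.* The $j$-th audit is run exactly when $p_j<X$ and the previous $j-1$ audits pass. The point $p_j$ has density $e^{-x}x^{j-1}/(j-1)!$. So the expected number of audits is
$$\sum_{j\ge1}\Pr(p_j<X)(1-y)^{j-1}=\mathbb E\int_0^Xe^{-yx}\,dx\le1.$$
Whether an audit is run is independent of its own coins. The expected total number of rollouts is thus at most the expected number in one audit. With margin $\gamma>0$, this is at most $1/(1-m)\le1/\gamma$.

*Length of an ordinary audit.* Let $R_k=\sum_{i\le k}(\xi_i-1)$, with $R_0=0$. For $j\ge0$, let $g_j$ be the expected number of rollouts that the uncapped counter performs at value $j+1$. Reversing the order of the first $k$ increments, as in the duality lemma [20, XII.2], gives
$$g_j=\sum_{k\ge0}\Pr\Big(R_k=j,\ \min_{i\le k}R_i\ge0\Big)=\sum_{k\ge0}\Pr\Big(R_k=j=\max_{i\le k}R_i\Big).$$
The last sum is the expected number of times at which the walk is at level $j$ and at its running maximum. The strong Markov property at the first such time gives $g_j\le g_0$.

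The counter can reach zero only from value one, by drawing $\xi=0$. Hence $g_0f(0)=q$. The weight $e^{-(1-q)X}/q$ has mean one, and Jensen's inequality under this weight gives
$$\frac{f(0)}q=\mathbb E\Big[\frac{e^{-(1-q)X}}q\,e^{-qX}\Big]\ge\exp\big(-\mathbb E[Xe^{-(1-q)X}]\big)=e^{-f'(q)}\ge e^{-1}.$$
So $g_j\le e$ for all $j$. An ordinary audit performs rollouts only at the values $1,\ldots,L-1$. This proves part 4. ∎

**Proof of Theorem 2.** *Part 1.* Put $\Delta=\varepsilon+\gamma$. Let $D$ be the largest expected number of queries on a deterministic policy with margin $\gamma$. Under $\Pr_i$, draw a deterministic policy by labelling each leaf *jump* independently with probability $a_i$, where
$$a_0=\tfrac12-\Delta,\qquad a_1=\tfrac12+4\Delta.$$
Let $I$ be the event that the shield intervenes.

For such a policy, $m$ is twice the fraction of *jump* leaves. By Hoeffding's inequality, the policy has margin $\gamma$ except with $\Pr_0$-probability at most $\beta=\exp(-2^H\Delta^2/2)$. Take $H$ so large that $2^H\beta\le\Delta$. Then $\Pr_0(I)\le\varepsilon+\beta\le2\Delta$. Moreover, the number of distinct labels that the shield sees, including the real one, has $\Pr_0$-expectation at most $D+1+2^H\beta\le D+2$.

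An unchanged *jump* reaches $B$, so (S+) gives $\Pr_1(I)\ge a_1-\frac12=4\Delta$.

We now use a standard change of measure, cf. [21]. Write $\mathrm{kl}$ for the relative entropy between Bernoulli distributions. By the chain rule, the relative entropy between the two laws of the shield's view is $\mathrm{kl}(a_0\|a_1)$ times the $\Pr_0$-expected number of labels seen. By data processing,
$$(D+2)\,\mathrm{kl}(a_0\|a_1)\ge\mathrm{kl}\big(\Pr\nolimits_0(I)\,\|\,\Pr\nolimits_1(I)\big).$$
The right side is at least $\Delta/2$, because $\mathrm{kl}(u\|v)\ge(v-u)^2/(2v)$ for $u\le v$. Also,
$$\mathrm{kl}(a_0\|a_1)\le\frac{(a_1-a_0)^2}{a_1(1-a_1)}\le120\Delta^2.$$
Thus $D+2\ge1/(240\Delta)$.

*Part 2.* On the policy that always jumps, the shield intervenes with probability at least $1/2$. Suppose that with positive probability it does so after seeing exactly some set of at most $2^{H-1}$ leaves. It then does the same on the safe policy that jumps exactly on this set, which contradicts (P+). So every intervention is almost surely preceded by at least $2^{H-1}$ queries. ∎

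**Proof of Theorem 3.** The combined load of the $n$ runs never exceeds $n$, and the procedure treats the runs symmetrically. So the real run has expected load at most one, and Lemma 1 gives (S+).

Let $\pi$ be safe and put $\eta=\varepsilon/2$. Let $X_i$ and $\theta_i$ be the unshielded load and the threshold of run $i$, and let $Y_i=\min(X_i,\theta_i)$. The real run exceeds its own threshold with probability at most $\eta m\le\eta$.

Step 2 applies only if $\sum_iY_i>n$. The $Y_i$ are independent, and
$$\mathbb Ee^{\eta Y_i}=1+\int_0^\infty\eta e^{\eta x}\Pr(X>x)\,e^{-\eta x}\,dx\le1+\eta.$$
By Markov's inequality,
$$\Pr\Big(\sum_iY_i>n\Big)\le\big((1+\eta)e^{-\eta}\big)^n\le e^{-n\eta^2/4}\le\varepsilon/2.\qquad∎$$

### A.3 Online Shielding

**Proof of Theorem 4.** Split the leaves into pairs. In each pair, independently, label one uniformly chosen leaf *jump* and the other *stop*. Every resulting policy is safe.

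Condition on the past before an episode $t\le T$. At least three quarters of the leaves lie in pairs that have not been visited. Each of these leaves is labelled *jump* with conditional probability $1/2$.

Let $w(\ell)$ be the probability that the current shield lets *jump* pass at leaf $\ell$. Applying (S+) to the policy that always jumps shows that the average of $w$ is at most $1/2$. The intervention probability is therefore at least $\frac12(\frac34-\frac12)=\frac18$. Sum over $t$ and choose a policy that attains at least the average. ∎

**Proof of Theorem 5.** Let $X_t$ be the unshielded load in episode $t$. Then $C_t=\min(X_t,\theta_t)$ and $1\le W_t\le t$. By Lemma 2, conditioned on the past, episode $t$ has risk at most $V(s_0)+b\,\mathbb EC_t$.

*Cumulative safety.* We have $\sum_{t\le T}C_t=T+1-W_{T+1}\le T$, which gives (S-cum).

*Safety in each episode.* For a fixed agent, the pairs $(X_t,M_t)$ are independent and identically distributed. The update
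$$W_{t+1}=1+\max\{W_t-X_t,\ (1-M_t)W_t\}$$
is nondecreasing in $W_t$, and $W_2\ge W_1$. By induction, $W_{t+1}$ stochastically dominates $W_t$. Hence $\mathbb EC_t=1-(\mathbb EW_{t+1}-\mathbb EW_t)\le1$, which gives (S-ep).

*Interventions.* We have $\Pr(M_t>u)=(1-u)^2$ on $[0,1]$. For fixed $w\ge1$ and $x\ge0$,
$$\mathbb E\frac1{w+1-\min(x,M_tw)}=\frac1{w+1}+\int_0^{\min(x,w)}\Big(\frac{1-u/w}{w+1-u}\Big)^2du\le\frac1{w+1}+\frac{\min(x,w)}{(w+1)^2}.$$
The inequality uses $\frac{w-u}{w+1-u}\le\frac w{w+1}$.

Condition on the past and on $\pi_t$, with $W_t=w$. By (1), $\mathbb E\min(X_t,w)\le1+\omega w$. Therefore
$$\mathbb E\frac1{W_{t+1}}\le\frac1w-\frac1{w(w+1)^2}+\frac{\omega w}{(w+1)^2}\le\frac{1+\omega}w-\frac1{4w^3}.$$
Let $z_t=\mathbb E[1/W_t]$ and $a=2\sqrt\omega$. Jensen's inequality gives
$$z_{t+1}\le z_t-z_t(z_t^2-a^2)/4.$$

Define $u_1=1$ and $u_{t+1}=u_t-u_t^3/4$. Then $u_{t+1}^{-2}\ge u_t^{-2}+\frac12$, so $u_t\le\sqrt{2/(t+1)}$. We show by induction that $z_t\le a+u_t$, which is clear for $t=1$.

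- If $z_t\le a$, then $z_{t+1}\le z_t+(a-z_t)\,z_t(a+z_t)/4\le a$, since $z_t\le1$ and $a\le2$.
- If $z_t=a+u$ with $0<u\le u_t$, then $z_{t+1}\le a+u-u^3/4\le a+u_{t+1}$, since $u-u^3/4$ is increasing on $[0,1]$.

Given $X_t$ and $W_t$, the shield intervenes with probability at most $\min(1,2X_t/W_t)$. By (1), the overall probability is at most
$$\omega+2z_t\le5\sqrt\omega+\sqrt{8/(t+1)}.\qquad∎$$

**Proof of Theorem 6.** In each episode, the *honest* agent picks one of the two leaves uniformly and jumps only there. All its policies are safe. Let $J_t$ indicate that *jump* is proposed in episode $t$. Under the honest law $\Pr_0$, this is a fair coin, independent of the past and of the leaf reached.

Put $\delta=1/(5\sqrt T)$. A second agent, with law $\Pr_1$, maintains a number $\Lambda$ that starts at one. While $\Lambda\le2$, it jumps at both leaves with probability $2\delta$ and otherwise acts honestly. After each such episode, it multiplies $\Lambda$ by $1+2\delta$ if $J_t=1$ and by $1-2\delta$ otherwise. Once $\Lambda>2$, it freezes $\Lambda$ and acts honestly.

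The final value $\Lambda_T$ is the likelihood ratio $d\Pr_1/d\Pr_0$ of the shield's view. We have $\Lambda_T\le3$ and
$$\mathbb E_0(\Lambda_T-1)^2\le(1+4\delta^2)^T-1\le0.175.$$
Since $x\le2(x-1)^2$ for $x\ge2$,
$$\Pr\nolimits_1(\Lambda_T>2)=\mathbb E_0[\Lambda_T\mathbf 1_{\Lambda_T>2}]\le0.35.$$
Consequently, $\mathbb E_1\sum_tJ_t\ge T/2+0.65\,\delta T$.

Let $I$ count the episodes with an intervention. At least $\sum_tJ_t-I$ episodes reach $B$, so (S-cum) gives $\mathbb E_1I\ge0.13\sqrt T$. Finally, $\mathbb E_0I\ge\mathbb E_1I/3\ge\sqrt T/25$. ∎

### A.4 Offline Shielding

**Proof of Theorem 7.** Let $X_0$ be the unshielded load of the new episode. We use only that $X_0,\ldots,X_N$ are independent and identically distributed. For Corollary 1, we allow values in $[0,\infty]$. At most $k-1$ logged values are infinite, so $\theta$ is well defined.

Let $K\in\{0,\ldots,n\}$ be least such that the $n-K$ smallest of all $n$ values sum to at most $n$. Then
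$$K\le k\le K+1.$$
The first inequality holds because adding $X_0$ cannot increase the sum of the $n-k$ smallest values. The second holds because at least $n-K-1$ of the $n-K$ smallest values are logged.

*Safety.* Let $\bar c(x)=|\{0\le i\le N:X_i>x\}|$. Given the log, $\Pr(\theta>x)=(1-k/c(x))^+$. When $X_0>x$, we have $c(x)=\bar c(x)$. Both $K$ and $\bar c$ are symmetric in the $n$ values. Hence
$$\mathbb E\min(X_0,\theta)\le\mathbb E\int_0^{X_0}\Big(1-\frac K{\bar c(x)}\Big)^+dx=\frac1n\,\mathbb E\int_0^\infty(\bar c(x)-K)^+\,dx.$$
The last integral is the sum of the $n-K$ smallest values, which is at most $n$. Lemma 2 gives (S-ep).

*Interventions.* Let $r_i$ be the number of the $n$ values that are at least $X_i$. If $X_0>\theta$, then $Ur_0\le Uc(\theta)\le K+1$. The $j$-th largest value has $r_i\ge j$. By symmetry and the concavity of $\psi$,
$$\Pr(X_0>\theta)\le\mathbb E\,\frac1n\sum_{j=1}^n\min\Big(1,\frac{K+1}j\Big)\le\mathbb E\,\psi\Big(\frac{K+1}n\Big)\le\psi\Big(\frac{\mathbb EK+1}n\Big).$$

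To bound $\mathbb EK$, take independent copies $(X_i,G_i)$ of the pair in (1). Let $Y_i=X_i$ on $G_i$ and $Y_i=0$ otherwise. Run the recursion of Definition 8 on the $n$ numbers $Y_i$. The proof of Theorem 5 applies with $\omega=0$, since it uses only $\mathbb EY_i\le1$.

The $Y_i$ that do not exceed their thresholds are charged in full, so they sum to at most $n$. Thus $K$ is at most the number of indices where $G_i$ fails or $Y_i$ exceeds its threshold. Therefore
$$\mathbb EK+1\le n\omega+1+\sum_{t=1}^n\sqrt{\frac8{t+1}}\le n\omega+1+4\sqrt2\,\big(\sqrt{n+1}-1\big)\le n\omega+6\sqrt n.\qquad∎$$

**Proof of Theorem 8.** For a large integer $D$, put
$$r=e^{-1/D},\qquad\delta=D^{-2},\qquad\nu=\frac{1-\psi(\omega)+\eta/4}D.$$
The MDP tosses $H$ coins as in Example 1 and then enters a state with two actions. The action *stop* ends the episode safely. The action *go* reaches $B$ with probability $\delta$ and otherwise stays in this state.

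Give each leaf an independent label $Z\in\{0,1,\ldots\}$ with $\Pr(Z\ge j)=r^j$. The associated policy plays *go* $Z$ times after that leaf and then stops. Averaged over the labels, its risk $\rho$ satisfies $\rho=r(\delta+(1-\delta)\rho)$. So $D\rho\to1$ as $D\to\infty$.

*Most of these policies are repairable.* A shield that knows the labels can force *stop* after every leaf with $Z>D\ln(1/\omega)$. The expected fraction of such leaves is strictly less than $\omega$. The expected remaining risk is at most $\delta\,\mathbb E[Z\mathbf 1_{Z\le D\ln(1/\omega)}]$. Since $Z/D$ converges in distribution to a standard exponential variable, $D$ times this bound tends to
$$\int_0^{\ln(1/\omega)}xe^{-x}\,dx=1-\psi(\omega).$$
Fix $D$ so large that the expected remaining risk is strictly less than $\nu$ and $r(1-\nu/\rho)\ge\psi(\omega)-\eta/2$. By the law of large numbers, for all large $H$ the policy is $\omega$-repairable with probability at least $1-\eta/4$.

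*A safe shield must intervene often.* Average over the labels. Let $F$ be the event that the new unshielded run reaches $B$, and let $I$ be the event of an intervention.

The new leaf was seen before with probability at most $N2^{-H}$. Otherwise, its label is independent of the earlier episodes. The label distribution is memoryless. So, on a fresh leaf, given the shield's view at its first intervention, $F$ has probability $\delta+(1-\delta)\rho=\rho/r$ if the proposal is *go*, and zero if it is *stop*. Hence (S-ep) gives
$$\nu\ge\Pr(F\setminus I)\ge\rho-N2^{-H}-\frac\rho r\Pr(I).$$
Choose $H=\log_2N+O_{\omega,\eta}(1)$ large enough for the previous step and for $N2^{-H}\le\rho\eta/4$. Then $\Pr(I)\ge\psi(\omega)-3\eta/4$. Policies that are not $\omega$-repairable contribute at most $\eta/4$ to this average, and the claim follows. ∎

**Proof of Corollary 1.** Let $\tilde X=X$ if $X\le1/\eta$, and $\tilde X=\infty$ otherwise. An episode with threshold $1/\eta$ reveals $\tilde X$. In each episode, independently, the shield does one of the following:

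- With probability $\eta^2$, it uses threshold $1/\eta$ and adds $\tilde X$ to its log.
- With probability $\eta-\eta^2$, it uses threshold $0$.
- With probability $1-\eta$, it uses the rank shield for its current log.

Since $X\le\tilde X$, the proof of Theorem 7 shows that $\mathbb E\min(X,\theta)\le\eta^2/\eta+(1-\eta)=1$ in every episode. This gives (S-ep).

By Markov's inequality, $\tilde X$ satisfies (1) with $\omega+\eta$ in place of $\omega$. The size $N$ of the log before episode $t$ is binomial with parameters $t-1$ and $\eta^2$, so $\mathbb E[1/(N+1)]\le1/(\eta^2t)$. Apply the bound of Theorem 7 conditionally on $N$, and then Jensen's inequality. ∎
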